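\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}

\title{Continuous Cluster Categories and Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
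Igusa and Todorov proved that their triangulated category $\cC_c$, $0<c\le\pi$, has a cluster structure exactly when $c=\pi$ or $c=(n+1)\pi/(n+3)$. We give a short proof, which includes their description of the clusters and of mutation. A single calculation turns the exchange axiom into a condition on a quadrilateral inscribed in the circle. Existence is then checked for all these values of $c$ at once. For $c<\pi$, the classification follows by taking a polygon with as many vertices as possible and coloring its vertices with two colors.
\end{abstract}

\maketitle

\section*{Introduction}

The categories $\cC_c$ were constructed by Igusa and Todorov in \cite{IT13}. Their indecomposable objects are the chords of the circle $S^1=\RR/2\pi\ZZ$ whose ends are more than $\theta=\pi-c$ apart. The main theorem of \cite{IT15} determines which of them have a cluster structure. The purpose of this paper is to prove that theorem by a shorter route.

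Cluster categories go back to \cite{BMRRT}. In type $A_n$, Caldero, Chapoton and Schiffler \cite{CCS} described them by the diagonals of an $(n+3)$-gon, with triangulations as clusters. The axioms for a cluster structure are due to Buan, Iyama, Reiten and Scott \cite{BIRSc}, and exchange was compared with the mutation of quivers with potential \cite{DWZ} in \cite{BIRSm}. These works supply cluster structures on 2-Calabi--Yau categories, so they do not apply directly to $\cC_c$. Igusa and Todorov returned to the subject in \cite{IT15b} and \cite{IT19}. The latter paper extends the classification for $c<\pi$ to subsets of the circle invariant under rotation by $\theta$.

The theorem is stated in 0.1. The method, and what it owes to earlier work, is explained in 0.2, and 0.3 is a guide to the sections.

\subsection{Statement of the theorem}

We identify isomorphic objects. A \emph{weak cluster structure} (without coefficients) on a Krull--Schmidt triangulated category is a nonempty collection of nonempty sets of indecomposable objects, called \emph{clusters}, such that the following hold for each member $T$ of each cluster $\cT$.
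\begin{enumerate}
\item[(a)] There is exactly one indecomposable $T^*\ne T$ for which $\cT^*=(\cT\setminus T)\cup\{T^*\}$ is a cluster.
\item[(b)] There are \emph{exchange triangles} $T\to U\to T^*\to\Sigma T$ and $T^*\to U'\to T\to\Sigma T^*$. This means that in each of them the first map is a minimal left, and the second a minimal right, $\add(\cT\setminus T)$-approximation.
\end{enumerate}
Let $Q_\cT$ be the quiver of irreducible morphisms in $\add\cT$. A \emph{cluster structure} also satisfies:
\begin{enumerate}
\item[(c)] $Q_\cT$ has no loops or 2-cycles.
\item[(d)] $Q_{\cT^*}$ is the Fomin--Zelevinsky mutation of $Q_\cT$ at $T$.
\end{enumerate}

\begin{thm}[Igusa--Todorov]\label{main}
The category $\cC_c$ has a cluster structure if and only if $c=\pi$ or $c=(n+1)\pi/(n+3)$ for an integer $n\ge1$. More precisely:
\begin{enumerate}
\item Discrete maximal laminations exist, and they form a cluster structure on $\cC_\pi$.
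\item If $c=(n+1)\pi/(n+3)$, the triangulations of any fixed regular $(n+3)$-gon inscribed in $S^1$ form a cluster structure on $\cC_c$.
\item In both cases each cluster is the Jacobian category of a quiver with potential, and exchange induces Derksen--Weyman--Zelevinsky mutation.
\item If $c<\pi$ and $\cC_c$ has a weak cluster structure, then $c=(n+1)\pi/(n+3)$ for some $n\ge1$. Every cluster consists of the $n$ diagonals in a triangulation of a regular $(n+3)$-gon, and $\Ext^1$ vanishes between its members.
\end{enumerate}
\end{thm}

This combines Theorems 5.2.3, 5.4.1, 5.4.3 and Corollary 5.4.4 of \cite{IT15}. The value $n=0$, allowed in the wording of that corollary, corresponds to the empty cluster.

\subsection{Idea of the proof}

We show that $T$ and $T^*$ have exchange triangles exactly when they are the diagonals of a quadrilateral with two properties. Its sides are zero or lie in $\cT$, and no further member of $\cT$ runs from one of its four arcs to the opposite arc. Both directions of the theorem come from this criterion.

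For existence, it is enough to find a triangle on each side of each chord of a cluster. In \cite{IT15} the case $c=\pi$ is instead reduced to one standard cluster, by proving that all clusters are equivalent under automorphisms of $\cC_\pi$. Mutation is then obtained from the octahedral axiom and from type $A_5$. The case $c<\pi$ is treated separately there, using the recognition theorem of Keller and Reiten \cite{KR}. We need none of these steps.

For the classification, we take a largest polygon triangulated by $\cT$ and observe that it is regular. Any member of $\cT$ divides its vertices into two colors. Two adjacent triangles have different majority colors, and the criterion forces the given member to be their common side. This replaces the three minimal counterexample arguments of \cite[5.4]{IT15}, one of which is a lexicographic induction with four cases.

Several ingredients are not new. Rectangles of morphisms, the sequence \eqref{eq:seq} and the dyadic cluster all appear in \cite{IT15}, as does the fact that approximations exclude objects from a rectangle. The longest interval in Lemma \ref{lem:triangle} is a version of the closest point used in \cite[4.2]{IT15}, and our Claim 1 is a form of the descent in \cite[Lemma 5.4.2]{IT15}. The quiver of a triangulation is that of \cite{CCS}. Its potential, and the behavior of the potential under a flip, are known for marked surfaces from Labardini-Fragoso \cite{LF}. Passing between opposite sides of a quadrilateral is what shear coordinates count \cite{FT}; compare also the zig-zag paths of \cite{JY}. Our contribution is to make the exchange axiom an exact criterion, and to derive the classification from it by the coloring argument.

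\subsection{Contents of the paper}

Section 1 recalls the definition of $\cC_c$, computes its morphisms and proves the criterion. Section 2 describes the clusters. Section 3 proves parts (1)--(3) of the theorem and then part (4). The only results quoted are the two needed to define $\cC_c$ as a triangulated category, namely Theorem \ref{thm:frob} and Happel's theorem. The description of $\cC_c$ as an orbit category and the triangulated embedding of the cluster category of type $A_n$ are separate results of \cite{IT15}, which we neither use nor reprove.

\section{The category $\cC_c$}

Throughout, $0<c\le\pi$ and $\theta=\pi-c$. We fix a discrete valuation ring $R$ with uniformizer $t$ and residue field $\kk$, for example $R=\kk[[t]]$.

\subsection{Chords and basic morphisms}

Let $\cP$ be the additive $R$-category with one indecomposable object $P_x$ for each $x\in S^1$, in which morphisms are as follows. For $\alpha\ge0$ there is a morphism $e^\alpha:P_x\to P_{x+\alpha}$, with $e^\alpha e^\beta=e^{\alpha+\beta}$ and $e^{2\pi}=t$. The module $\cP(P_x,P_y)$ is free on the $e^\alpha$ with the least possible $\alpha$. So each nonzero morphism $P_x\to P_y$ is uniquely of the form $\lambda e^\alpha$ with $\lambda$ a unit.

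Consider pairs $(V,d)$ with $V\in\cP$ and $d:V\to V$ satisfying $d^2=t$. Morphisms of pairs are morphisms commuting with $d$. Let $\cF_c$ be the full additive subcategory generated by the pairs
\[
E(x,y)=\left(P_x\oplus P_y,\ \begin{bmatrix}0&e^{x+2\pi-y}\\ e^{y-x}&0\end{bmatrix}\right),\qquad \theta\le y-x\le2\pi-\theta .
\]

\begin{thm}[\cite{IT13}]\label{thm:frob}
With the sequences that are split exact in $\cP$ as exact sequences, $\cF_c$ is a Krull--Schmidt Frobenius category. Its indecomposable objects are the $E(x,y)$. Such an object is projective-injective exactly when $y-x$ is $\theta$ or $2\pi-\theta$.
\end{thm}

By definition $\cC_c$ is the stable category of $\cF_c$. By Happel's theorem \cite{H} it is triangulated, and each exact sequence of $\cF_c$ gives a distinguished triangle.

We identify $E(x,y)$ with $E(y,x+2\pi)$ by exchanging the two summands. An indecomposable object of $\cF_c$ is then a \emph{chord} $xy$: an unordered pair of points of $S^1$ whose distance along the circle, the \emph{length} of the chord, is at least $\theta$. Chords of length $\theta$ are called \emph{null}. They are zero in $\cC_c$, and the other chords are the indecomposable objects of $\cC_c$. Two chords \emph{cross} if their four ends are distinct and alternate around the circle.

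The \emph{lifts} of a chord $X$ are the pairs $(x,y)\in\RR^2$ with $X=E(x,y)$. In the coordinatewise order they form a chain
\[
\cdots<(x,y)<(y,x+2\pi)<(x+2\pi,y+2\pi)<\cdots .
\]
For lifts $(x,y)\le(x',y')$ of two chords we have the \emph{basic morphism}
\[
\diag(e^{x'-x},e^{y'-y}):E(x,y)\to E(x',y').
\]
It is unchanged when both lifts are moved one step along their chains. Composites of basic morphisms are basic.

\begin{lem}\label{lem:basis}
Fix a lift $u$ of $X$, and let $v_0<v_1<\cdots$ be the lifts of $Y$ which are $\ge u$. The corresponding basic morphisms $f_i:X\to Y$ satisfy $f_{i+2}=tf_i$, and $f_0,f_1$ form an $R$-basis of $\cF_c(X,Y)$.
\end{lem}

\begin{proof}
The first assertion is $e^{2\pi}=t$. Since $d$ is counterdiagonal, the diagonal and counterdiagonal parts of a morphism are again morphisms. Passing to the next lift of $Y$ interchanges the two kinds. So it suffices to show that a nonzero morphism $\diag(g,h):E(x,y)\to E(x',y')$ is a multiple of a basic one.

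We have $he^{y-x}=e^{y'-x'}g$, so $g$ and $h$ are both nonzero. After translating $(x',y')$ by a multiple of $(2\pi,2\pi)$ we can write $g=\lambda e^{x'-x}$ with $x'\ge x$ and $\lambda$ a unit. The equation then gives $y'\ge y$ and $h=\lambda e^{y'-y}$.
\end{proof}

\subsection{Rectangles}

Suppose that
\begin{equation}\label{eq:ineq}
p<q\le r-\theta,\qquad r<s\le p+2\pi-\theta .
\end{equation}
Writing $1$ for a basic morphism, we have the sequence
\begin{equation}\label{eq:seq}
E(p,r)\xrightarrow{\ f=\binom{1}{-1}\ }E(q,r)\oplus E(p,s)\xrightarrow{\ g=(1,1)\ }E(q,s).
\end{equation}
It is exact, because in $\cP$ it is the sum of the split sequences $P_p\to P_q\oplus P_p\to P_q$ and $P_r\to P_r\oplus P_s\to P_s$.

\begin{lem}\label{lem:rect}
The following hold for every chord $X$, both in $\cF_c$ and in $\cC_c$.
\begin{enumerate}
\item Modulo those which factor through $f$, the morphisms $E(p,r)\to X$ form a copy of $\kk$ if $X$ has a lift in $[p,q)\times[r,s)$, and vanish otherwise. A basic morphism from $E(p,r)$ factors through $f$ exactly when it goes to a lift outside this rectangle.
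\item Modulo those which factor through $g$, the morphisms $X\to E(q,s)$ form a copy of $\kk$ if $X$ has a lift in $(p,q]\times(r,s]$, and vanish otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:basis} with $u=(p,r)$. The morphisms which factor through $f$ are spanned by the $f_i$ with $v_i\ge(q,r)$ or $v_i\ge(p,s)$, that is, with $v_i$ outside the rectangle. The first coordinate of $v_1$ is the second coordinate of $v_0$, which is at least $r\ge q$. So only $v_0$ can be inside. If it is, the span is $tRf_0\oplus Rf_1$. If not, the span is everything.

This proves (1) in $\cF_c$. It remains true in $\cC_c$, since any morphism from $E(p,r)$ to an injective object factors through $f$. The proof of (2) is the same with the order reversed.
\end{proof}

\begin{cor}\label{cor:hom}
Let $T=E(p,r)$ be non-null. The spaces $\cC_c(T,X)$ and $\Ext^1(X,T)=\cC_c(X,\Sigma T)$ have dimension at most one, and
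\begin{align*}
\cC_c(T,X)\ne0&\iff X\text{ has a lift in }[p,r-\theta)\times[r,p+2\pi-\theta),\\
\Ext^1(X,T)\ne0&\iff X\text{ has a lift in }(p,r-\theta]\times(r,p+2\pi-\theta].
\end{align*}
A basic morphism from $T$ is nonzero exactly when it goes to a lift in the first rectangle.
\end{cor}

\begin{proof}
Take $q=r-\theta$ and $s=p+2\pi-\theta$. Then the middle term of \eqref{eq:seq} is projective-injective, so the last term is $\Sigma T$.
\end{proof}

If $E(v,y)$ and $E(v,z)$ are non-null and $y<z$, the basic morphism $E(v,y)\to E(v,z)$ is therefore nonzero. We call it a \emph{rotation} with \emph{pivot} $v$.

\begin{cor}\label{cor:rot}
In a set of pairwise noncrossing non-null chords, the identities and the rotations form a basis for the morphisms. The composite of two rotations is a rotation if the pivots agree, and is zero otherwise. No two distinct members have nonzero morphisms in both directions.
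\end{cor}

\begin{proof}
A lift in the first rectangle of Corollary \ref{cor:hom} either shares a coordinate with $(p,r)$ or belongs to a chord crossing $pr$. This gives the basis. A composite of rotations with different pivots changes both coordinates, so it is zero for the same reason. Finally, distinct chords have at most one common end, and a rotation about it goes in only one direction.
\end{proof}

\subsection{Exchange triangles}

\begin{defn}
A \emph{quadrilateral} $K=pqrs$ is given by $p<q<r<s<p+2\pi$ such that its four \emph{arcs} $[p,q]$, $[q,r]$, $[r,s]$, $[s,p+2\pi]$ have length at least $\theta$. Its \emph{sides} are $pq,qr,rs,sp$ and its \emph{diagonals} are $pr,qs$. A chord \emph{traverses} $K$ if it joins two opposite arcs and is not a side.
\end{defn}

Equivalently, a chord traverses $K$ if it has a lift in one of the rectangles
\begin{equation}\label{eq:four}
[p,q)\times[r,s),\quad (p,q]\times(r,s],\quad [q,r)\times[s,p+2\pi),\quad (q,r]\times(s,p+2\pi].
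\end{equation}
Such a chord is never null. The diagonals traverse $K$, and have length at least $2\theta$.

\begin{prop}[Exchange criterion]\label{prop:crit}
Let $\cT$ be any set of non-null chords, let $T\in\cT$, and let $T^*\ne T$ be a non-null chord. Exchange triangles as in {\rm(b)} exist if and only if $T,T^*$ are the diagonals of a quadrilateral $K$ such that
\begin{enumerate}
\item each side of $K$ is null or lies in $\cT$, and
\item no member of $\cT\setminus T$ traverses $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Exchange triangles do not split, since $T$ is not a summand of $U$ or $U'$. So if they exist, Corollary \ref{cor:hom} gives $T=E(p,r)$ and $T^*=E(q,s)$ satisfying \eqref{eq:ineq}. It also gives a lift of $T$ in $(q,s-\theta]\times(s,q+2\pi-\theta]$. This lift is greater than $(p,r)$. If it were $\ge(p+2\pi,r+2\pi)$, then \eqref{eq:ineq} would force $(q,s)=(r,p+2\pi)$, that is, $T^*=T$. Hence the lift is $(r,p+2\pi)$, and $pqrs$ is a quadrilateral.

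Now let $T,T^*$ be the diagonals of any quadrilateral $K=pqrs$. The sequences \eqref{eq:seq} for $(p,q,r,s)$ and $(q,r,s,p+2\pi)$ give triangles
\[
T\to qr\oplus sp\to T^*\to\Sigma T,\qquad T^*\to rs\oplus pq\to T\to\Sigma T^*.
\]
They do not split, since a diagonal is not a side. As the $\Ext^1$ spaces are one-dimensional, they are the only nonsplit triangles with these end terms, up to isomorphism. Their middle terms lie in $\add(\cT\setminus T)$ exactly when (1) holds. In that case, by Lemma \ref{lem:rect}, the four maps are approximations exactly when no member of $\cT\setminus T$ has a lift in \eqref{eq:four}, which is (2). Minimality is automatic: otherwise a nonzero summand of a middle term would be a summand of $T$ or $T^*$.
\end{proof}

\section{Clusters and laminations}

In this section and in 3.1 and 3.2, either $\theta=0$ and $Z=S^1$, or $\theta=2\pi/(n+3)$ with $n\ge1$ and $Z$ is the vertex set of a regular $(n+3)$-gon. Only chords with ends in $Z$ are considered. Among these, a null chord crosses nothing.

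\subsection{Clusters}

\begin{defn}
A \emph{cluster} is a maximal set $\cT$ of pairwise noncrossing non-null chords which has, for each $\epsilon>0$, only finitely many members of length at least $\epsilon$. We write $\bT$ for $\cT$ together with the null chords.
\end{defn}

Here maximality is among all noncrossing sets. So a chord which crosses no member of $\cT$ lies in $\bT$. For $\theta>0$, the clusters are the triangulations of the polygon.

For $\theta=0$, the non-null chords form an open Moebius band $\cM$. In \cite{IT15}, $X$ and $Y$ are called compatible if $X=Y$ or one of $\cC_\pi(X,Y)$, $\cC_\pi(Y,X)$ is zero. A \emph{lamination} is a closed subset of $\cM$ whose elements are pairwise compatible.

\begin{prop}\label{prop:lam}
For $c=\pi$, the clusters are the discrete maximal laminations, and they exist.
\end{prop}

\begin{proof}
By Corollaries \ref{cor:hom} and \ref{cor:rot}, compatible means noncrossing. Crossing is an open condition, so a maximal noncrossing set is closed. Conversely, a closed set stays closed when a point is added. So the maximal laminations are the maximal noncrossing sets. The chords of length at least $\epsilon$ form a compact set, and the interiors of these sets cover $\cM$. Hence a closed set is discrete exactly when it meets each of them in a finite set.

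For existence, take the chords given by the dyadic intervals $[j\pi/2^m,(j+1)\pi/2^m]$ in $[0,2\pi]$, with $m\ge0$. They do not cross, and they satisfy the finiteness condition. A non-null chord crossing none of them has a lift $(x,y)$ lying in $[0,\pi]$ or $[\pi,2\pi]$. Let $[u,v]$ be the smallest dyadic interval containing $x$ and $y$. Its midpoint $w$ satisfies $x<w<y$. Since $xy$ crosses neither $uw$ nor $wv$, we get $xy=uv$. So the set is maximal.
\end{proof}

\subsection{Triangles of a cluster}

A \emph{triangle} of $\cT$ is a set of three points of $Z$ pairwise joined by members of $\bT$. Each member of $\cT$ has exactly one triangle on each side:

\begin{lem}\label{lem:triangle}
If $E(p,r)\in\cT$, there is a unique point $q$ of $Z$ in $(p,r)$ with $pq,qr\in\bT$.
\end{lem}

\begin{proof}
Call an interval $[x,y]\subsetneq[p,r]$ \emph{marked} if $xy\in\cT$. If there are marked intervals, the finiteness condition gives a longest one. Let $q$ be an end of it other than $p,r$. Then $q$ is not interior to any marked interval, since that interval would cross or strictly contain the longest one. If there are no marked intervals, let $q$ be any point of $Z$ in $(p,r)$.

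A member of $\cT$ crossing $pq$ or $qr$ has an end in $(p,r)$ and does not cross $pr$. It would therefore give a marked interval with $q$ in its interior. So $pq,qr\in\bT$. Two such points $q<q'$ would give crossing chords $pq'$ and $qr$.
\end{proof}

\section{Mutation of clusters}

We first verify the axioms for the clusters of Section 2. We then show that for $c<\pi$ the exchange triangles leave no other possibility.

\subsection{The quiver of a cluster}

A triangle $p<q<r<p+2\pi$ of $\cT$ gives a cycle of rotations
\begin{equation}\label{eq:cycle}
pq\to pr\to qr\to pq,
\end{equation}
from which we omit the null sides and the arrows touching them. Let $W_\cT$ be the formal sum of these cycles over the triangles with no null side. The \emph{Jacobian category} is the path category modulo the cyclic derivatives of $W_\cT$. Our arrows point in the direction of morphisms, as in \cite{BIRSc}; the opposite convention is used in \cite{IT15}.

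\begin{prop}\label{prop:quiver}
The arrows of $Q_\cT$ are the arrows in the cycles \eqref{eq:cycle}. There are no loops or 2-cycles, and $\cT$ is the Jacobian category of $(Q_\cT,W_\cT)$.
\end{prop}

\begin{proof}
By the finiteness condition, only finitely many members of $\cT$ with end $v$ lie between two given ones. So each rotation is uniquely a composite of rotations between consecutive members at its pivot. By Corollary \ref{cor:rot}, the rotations between consecutive members are the arrows of $Q_\cT$, and there are no loops or 2-cycles.

Let $E(p,r)\in\cT$ and let $q$ be as in Lemma \ref{lem:triangle}. A chord $py$ with $q<y<r$ crosses $qr$. So the member preceding $pr$ at the pivot $p$ is $pq$, and there is none if $pq$ is null. This identifies the arrows, and each belongs to exactly one triangle.

The two triangles at a chord account for its incoming arrows, one at each end. In each of them the outgoing arrow has the other end as pivot. Thus two successive arrows have different pivots exactly when they lie in one triangle. These pairs are the cyclic derivatives of $W_\cT$. So the paths that survive in the Jacobian category are those with constant pivot, and they correspond bijectively to the basis in Corollary \ref{cor:rot}.
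\end{proof}

Only finitely many paths between two given vertices survive, so completing the path category would give the same result.

\subsection{Mutation}

\begin{thm}\label{thm:exist}
The clusters form a cluster structure on $\cC_c$. Moreover, $(Q_{\cT^*},W_{\cT^*})$ is the Derksen--Weyman--Zelevinsky mutation of $(Q_\cT,W_\cT)$ at $T$.
\end{thm}

\begin{proof}
Let $T=pr\in\cT$. Its two triangles form a quadrilateral $K=pqrs$ with sides in $\bT$. Put $T^*=qs$. A chord which crosses no side of $K$ is either a diagonal or has both ends in a single arc of $K$. In the second case it crosses neither diagonal and does not traverse $K$.

Every member of $\cT\setminus T$ is of the second kind. So Proposition \ref{prop:crit} gives (b), and $T^*$ crosses no member of $\cT\setminus T$. Conversely, suppose a non-null chord crosses no member of $\cT\setminus T$. It is either a diagonal or of the second kind, and in the latter case it already lies in $\cT\setminus T$ by maximality. So $\cT$ and $\cT^*$ are clusters, and they are the only ones containing $\cT\setminus T$. This is (a). Proposition \ref{prop:quiver} gives (c).

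It remains to compute the mutation, which involves only the arrows in the two triangles at $T$:
\[
pq\xrightarrow{\alpha}T\xrightarrow{\beta}qr\xrightarrow{\gamma}pq,\qquad
rs\xrightarrow{\alpha'}T\xrightarrow{\beta'}sp\xrightarrow{\gamma'}rs .
\]
Writing paths from left to right, $W_\cT=\alpha\beta\gamma+\alpha'\beta'\gamma'+W_0$, where $W_0$ contains none of these arrows. The rule of \cite{DWZ} reverses the four arrows at $T$, adds an arrow for each of the four paths of length two through $T$, and produces the potential
\[
[\alpha\beta](\gamma+\beta^*\alpha^*)+[\alpha'\beta'](\gamma'+\beta'^*\alpha'^*)
+[\alpha\beta']\beta'^*\alpha^*+[\alpha'\beta]\beta^*\alpha'^*+W_0 .
\]
The substitutions $\gamma\mapsto\gamma-\beta^*\alpha^*$ and $\gamma'\mapsto\gamma'-\beta'^*\alpha'^*$ turn the first two terms into the 2-cycles $[\alpha\beta]\gamma$ and $[\alpha'\beta']\gamma'$. These form the trivial part, which is deleted. What remains is $W_0$ together with the cycles
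\[
pq\to sp\to T^*\to pq,\qquad rs\to qr\to T^*\to rs .
\]
These are the cycles of the two triangles of $\cT^*$ at $T^*$, and all other triangles are unchanged. If some sides of $K$ are null, the same calculation applies with the arrows and terms involving them omitted. On quivers, we have reversed the arrows at $T$, added the composites and cancelled the 2-cycles. This is (d).
\end{proof}

With Propositions \ref{prop:lam} and \ref{prop:quiver}, this proves parts (1)--(3) of Theorem \ref{main}.

\subsection{Clusters in $\cC_c$ for $c<\pi$}

Now $\theta>0$ is arbitrary and all chords are allowed. We use only axiom (b), and only for one cluster.

\begin{thm}\label{thm:class}
Let $\theta>0$, and let $\cT$ be a nonempty set of non-null chords. Suppose each $T\in\cT$ has exchange triangles as in {\rm(b)} with some indecomposable $T^*\ne T$. Then $\theta=2\pi/N$ for an integer $N\ge4$, and $\cT$ is the set of diagonals in a triangulation of a regular $N$-gon.
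\end{thm}

\begin{proof}
Let $\bT$ consist of $\cT$ and all null chords. By Proposition \ref{prop:crit}, each $T\in\cT$ is a diagonal of a quadrilateral $K_T$ which has its sides in $\bT$ and is traversed by no member of $\bT$ other than $T$.

Consider triangulated convex polygons inscribed in $S^1$ all of whose edges, boundary and interior, lie in $\bT$. Each $K_T$ gives one, and none has more than $2\pi/\theta$ vertices. Choose such a polygon $\Pi$ with the greatest number $N\ge4$ of vertices.

\smallskip
\underline{Claim 1}. $\Pi$ is regular and $\theta=2\pi/N$.

Suppose the arc $(p,r)$ between two consecutive vertices is longer than $\theta$. The complementary arc has length at least $3\theta$, so $pr$ is not null and lies in $\cT$. Then $K_{pr}$ has a vertex $q$ in $(p,r)$, and attaching the triangle $pqr$ enlarges $\Pi$. This contradiction proves the claim. In particular the interior edges of $\Pi$ are not null, so they lie in $\cT$.

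\smallskip
\underline{Claim 2}. The two triangles of $\Pi$ at an interior edge $T$ form $K_T$.

Write $T=pr$ and $K_T=pqrs$. Let $pzr$ be the triangle of $\Pi$ with $p<z<r$. If $z<q$ then $zr$ traverses $K_T$, and if $z>q$ then $pz$ does. Both chords lie in $\bT\setminus T$, so $z=q$. The other triangle is treated in the same way.

\smallskip
\underline{Claim 3}. Every $X=E(x,y)\in\cT$ is an interior edge of $\Pi$.

Color the vertices of $\Pi$ in $(x,y]$ red and those in $(y,x+2\pi]$ blue. Give each triangle of $\Pi$ the color of the majority of its vertices. As a diagonal of $K_X$, the chord $X$ has length at least $2\theta$. So by Claim 1 there are two consecutive red vertices and two consecutive blue vertices, and hence triangles of both colors.

Any two triangles are connected by a chain of adjacent triangles. So some interior edge $T$ separates a red triangle from a blue one. By Claim 2, $K_T=pqrs$ has two red and two blue vertices. Thus $x$ and $y$ lie in opposite arcs among $[p,q)$, $[q,r)$, $[r,s)$, $[s,p+2\pi)$. By \eqref{eq:four}, $X$ traverses $K_T$. Therefore $X=T$.
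\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Apply Theorem \ref{thm:class} to any cluster and put $n=N-3$. Then $c=\pi-\theta=(n+1)\pi/(n+3)$, and the cluster consists of the $n$ diagonals in a triangulation of a regular $(n+3)$-gon. Since $\theta>0$, Corollary \ref{cor:hom} shows that $\Ext^1$ can be nonzero only between crossing chords. So it vanishes on the cluster.
\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[BIRSc]{BIRSc} A. B. Buan, O. Iyama, I. Reiten and J. Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem[BIRSm]{BIRSm} A. B. Buan, O. Iyama, I. Reiten and D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011), 835--887.

\bibitem[BMRRT]{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

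\bibitem[CCS]{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem[IT13]{IT13} K. Igusa and G. Todorov, \emph{Continuous Frobenius categories}, in: Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013; arXiv:1209.0038.

\bibitem[IT15]{IT15} K. Igusa and G. Todorov, \emph{Continuous cluster categories I}, Algebr. Represent. Theory 18 (2015), 65--101; arXiv:1209.1879. Numbering refers to the arXiv version.

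\bibitem[IT15b]{IT15b} K. Igusa and G. Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra 43 (2015); arXiv:1303.6697.

\bibitem[IT19]{IT19} K. Igusa and G. Todorov, \emph{Cyclic posets and triangulation clusters}, arXiv:1903.04318.

\bibitem[JY]{JY} P. J{\o}rgensen and M. Yakimov, \emph{$c$-vectors of 2-Calabi--Yau categories and Borel subalgebras of $\mathfrak{sl}_\infty$}, arXiv:1710.06492.

\bibitem[KR]{KR} B. Keller and I. Reiten, \emph{Acyclic Calabi--Yau categories}, Compos. Math. 144 (2008), 1332--1348.

\bibitem[LF]{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009), 797--839.

\end{thebibliography}

\end{document}
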